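# Sharp bounds for automorphism groups and asymptotic classes of subshifts of finite alphabet rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Espinoza and Maass proved that a minimal S-adic subshift with an everywhere growing directive sequence of alphabet rank $K$ has a virtually cyclic automorphism group. They did so by bounding its number of asymptotic classes by $122K^7$. We prove that the shift generates a subgroup of index at most $K$, and that transitivity suffices for this. Without transitivity, the automorphism group is virtually $\mathbb Z^d$ with $d\le K(K-1)$. The main step is that the numbers of left and right asymptotic classes add up to at most $2K$. Each of the two numbers is at most $2K-2$. All these bounds are attained for every $K\ge2$.

## 1. Introduction

Subshifts are nonempty, two-sided and over a finite alphabet $A$. The shift is $T$, and $\operatorname{Aut}(X)$ is the group of homeomorphisms of $X$ commuting with $T$. *Transitive* means that some orbit is dense.

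Call $x,y\in X$ *left equivalent* if, for some $k$, the points $x$ and $T^ky$ agree at all sufficiently negative coordinates. A *left asymptotic class* is an equivalence class containing at least two orbits. Let $a_-(X)$ be the number of such classes. Define right equivalence and $a_+(X)$ symmetrically.

Write $x^-=x_{(-\infty,0)}$. For a past $z=x^-$ of a point of $X$, let $e_X(z)$ be the number of letters that follow $z$ in $X$. Put
$$b_-(X)=\sum_z\bigl(e_X(z)-1\bigr),$$
and define $b_+(X)$ symmetrically.

For a finite set $W$ of nonempty words, $\langle W\rangle$ is the least length of a word in $W$. The subshift $X_W$ consists of all shifts of bi-infinite concatenations of words of $W$.

### 1.1. Previous results

Let $X$ be generated by an everywhere growing directive sequence of alphabet rank $K$.

* Espinoza and Maass [EM] proved that $a_\pm(X)\le122K^7$. They deduced $[\operatorname{Aut}(X):\langle T\rangle]\le(122K^7)!$ for minimal $X$.
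* For an infinite minimal subshift, $\operatorname{Aut}(X)/\langle T\rangle$ acts freely on the asymptotic classes (Donoso, Durand, Maass and Petite [DDMP1]; see also [CQY]). This lowers the index bound to $122K^7$.
* For minimal $X$ and $K=2$, there are at most two asymptotic classes and the index is at most two. For topological rank two, both numbers are one [DDMP2, §7].
* A primitive aperiodic substitution on $K$ letters has at most $K^2$ asymptotic orbits (Barge, Diamond and Holton [BDH]).
* A factor map from a minimal subshift of topological rank $K$ onto an infinite subshift is almost $k$-to-one with $k\le K$ (Espinoza [E]). This bounds the orders of finite groups of automorphisms.
* Cyr and Kra [CK] treated non-minimal subshifts under the different hypothesis of linear complexity.

To my knowledge, $122K^7$ is the best previous bound for general $K$, both for the index and for $a_\pm$.

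### 1.2. New results

We use hypotheses that do not require a directive sequence.

**Definition 1.1.** Consider sequences of sets of words $W_n$ with $\#W_n\le K$ and $\langle W_n\rangle\to\infty$. A subshift $X$ has

* *rank at most $K$* if there is such a sequence with $X\subseteq X_{W_n}$ for all $n$;
* *proper rank at most $K$* if, in addition, the words of $W_n$ have a common prefix whose length tends to infinity;
* *spacer rank at most $K$* if there are such a sequence and a fixed finite set $S\subseteq A^*$ with $X\subseteq X_{W_nS}$ for all $n$.

Rank at most $K$ is the case $S=\{\varepsilon\}$ of spacer rank at most $K$. These notions cover the usual ones.

1. An S-adic subshift with an everywhere growing directive sequence $(\tau_n)$ of alphabet rank $K$ has rank at most $K$. Indeed, it lies in $X_{\tau_{[0,n)}(A_n)}$ for all $n$ [BSTY, Lemma 4.2].
2. If the morphisms are proper, it has proper rank at most $K$. A minimal subshift of topological rank $K$ is conjugate to a subshift of this kind [DDMP2].
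3. Spacer rank at most $K$ passes to subshift factors. Apply a block code of radius $R$ to the words of $W_n$, and allow all spacers of length at most $2R+\max_{s\in S}|s|$.

**Theorem A.** *Let $X$ have spacer rank at most $K$.*

1. *If $X$ is transitive, then*
$$[\operatorname{Aut}(X):\langle T\rangle]\le K.$$
*If $X$ is also infinite and has proper rank at most $K$, the index is at most $K-1$.*
2. *In general, $\operatorname{Aut}(X)$ has a finite-index subgroup isomorphic to $\mathbb Z^d$, where $0\le d\le b_-(X)<\infty$. If $X$ has rank at most $K$, then $d\le K(K-1)$.*

**Theorem B.**

1. *If $X$ has spacer rank at most $K$, then $a_-(X)+a_+(X)\le2K$.*
2. *If $X$ has rank at most $K$, then $a_\pm(X)\le2K-2$ and $b_\pm(X)\le K(K-1)$.*
3. *If $X$ has proper rank at most $K$, then $a_\pm(X)\le b_\pm(X)\le K-1$.*

Theorem B assumes neither transitivity nor aperiodicity. In particular, a minimal subshift of topological rank $K$ has at most $K-1$ asymptotic classes on each side, and index at most $K-1$.

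We also replace $122K^7$ by the optimal constant in the combinatorial Theorem 1.2 of [EM].

**Theorem C.** *Let $W$ be a set of $K$ nonempty words. There is a set $B\subseteq A^{\langle W\rangle}$ with $\#B\le K(K-1)$ such that $x_{[-\langle W\rangle,0)}\in B$ whenever $x,y\in X_W$, $x^-=y^-$ and $x_0\ne y_0$.*

**Theorem D.** *For every $K\ge2$, each bound in terms of $K$ in Theorems A, B and C is attained. Those in Theorems A(1) and B are attained by primitive substitutions on $K$ letters.*

The proof of the index bound runs as follows. The beginnings and ends of the words of $W_n$ converge along a subsequence. Suppose the limits have $t$ different left tails and $q$ different right tails. An Euler characteristic inequality gives $a_-\le K+t-q$, and by symmetry $a_+\le K+q-t$. So one of $a_\pm$ is at most $K$, and in the minimal case the free action finishes the proof. The non-minimal case needs a separate argument.

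## 2. Rays and forks

A *left ray* is a left-infinite word, and a *right ray* is a right-infinite word. The point with past $z$ and future $r$ is $z.r$. For a nonempty word $v$, put $v^{\mathbb Z}={}^\infty v.v^\infty$.

A left ray is *periodic* if it has the form ${}^\infty v$, and *eventually periodic* if it has the form ${}^\infty v\,u$. It is *special* in $X$ if $e_X(z)\ge2$. Two left rays are *equivalent* if they can be written $\lambda\beta$ and $\lambda\beta'$, with $\lambda$ a left ray and $\beta,\beta'$ finite words. Finitely many equivalent rays can be written with a common $\lambda$. Points are left equivalent exactly when their pasts are equivalent. The definitions for right rays are symmetric.

We use two standard facts and their mirror images. A word is *primitive* if it is not a proper power.

* **(R1)** If $v$ is primitive, a factor of $v^{\mathbb Z}$ that begins and ends with $v$ is a power of $v$.
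* **(R2)** If $\lambda u=\lambda$ with $u\neq\varepsilon$, then $\lambda$ is periodic. If moreover $\lambda={}^\infty v$ with $v$ primitive, then $u$ is a power of $v$.

If $u$ is a common prefix of the words of $W$, then the words of $W'=u^{-1}Wu$ have the common suffix $u$, and $X_{W'}=X_W$. Also $X_{WS}=X_{SW}$. Hence all three notions of rank are invariant under reversing the coordinates. It therefore suffices to prove one-sided statements on the left.

Let $R$ be a finite nonempty set of right rays. For a word $u$, let $d_R(u)$ be the number of letters $a$ such that $ua$ is a prefix of a member of $R$. Call $u$ a *fork* if $d_R(u)\ge2$. The forks are the longest common prefixes of pairs of distinct members of $R$. Counting the ends of the prefix tree gives
$$\sum_{u\text{ fork}}\bigl(d_R(u)-1\bigr)=\#R-1.\tag{1}$$

**Lemma 2.1.** *Let $\lambda$ be a left ray such that the points $\lambda.r$, $r\in R$, lie in distinct orbits. If $\lambda$ is not periodic, the rays $\lambda u$, with $u$ a fork of $R$, are pairwise distinct. If $\lambda={}^\infty v$ with $v$ primitive, the same holds after prefixing each member of $R$ with a suitable power of $v$.*

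*Proof.* If $\lambda u=\lambda u'$ and $|u|\le|u'|$, then $u'=gu$ with $\lambda g=\lambda$. The first case follows from (R2).

In the second case, choose the powers so that, for a common $M$, every member other than $v^\infty$ begins with $v^M$ but not with $v^{M+1}$. The orbits of the points $\lambda.r$ do not change, so the members stay distinct. Every fork now begins with $v^M$ but not with $v^{M+1}$. Since $g\in v^*$ by (R2), we get $g=\varepsilon$. ∎

**Lemma 2.2.** *Every left asymptotic class $C$ contains a point with a special past. If $o(C)$ is the number of orbits in $C$, then*
$$a_-(X)\le\sum_C\bigl(o(C)-1\bigr)\le b_-(X).$$
*If $X$ is infinite, then $a_-(X)\ge1$.*

*Proof.* Represent $k\ge2$ orbits of $C$ by points $\lambda.r$, $r\in R$, with a common $\lambda$, and apply Lemma 2.1. For each fork $u$ we have $e_X(\lambda u)\ge d_R(u)$. By (1), these rays contribute at least $k-1$ to $b_-(X)$. Different classes give different rays.

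An infinite subshift has right special words of every length (Morse–Hedlund). By compactness it contains points $x\ne y$ with $x^-=y^-$. If they lie in different orbits, we are done. Otherwise $x^-$ is periodic by (R2), and $X$ contains the periodic point with this past. One of $x,y$ differs from that point and so is not periodic. Again the class contains two orbits. ∎

## 3. An Euler characteristic inequality

Fix $L\ge1$. For a subshift $Y$ and $u\in A^L$, let $\delta_Y(u)$ be the maximum of $e_Y(z)-1$ over the pasts $z$ of $Y$ that end with $u$. Put $\delta_Y(u)=0$ if there is no such past.

An *$L$-graph* is a finite directed multigraph $G=(V,E)$, with edges labelled by nonempty words, such that:

* every vertex has an incoming edge and an outgoing edge;
* for each vertex, the labels of all left-infinite paths ending there have the same last $L$ letters. We call this word the *memory* of the vertex.

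Let $Y(G)$ be the subshift of all shifts of labels of bi-infinite paths.

The next argument is in the spirit of Stallings folding [St] and of the defect theorem for bi-infinite words [KMP], but uses neither.

**Proposition 3.1.** *If $G$ is an $L$-graph and $Y=Y(G)$, then*
$$\sum_{u\in A^L}\delta_Y(u)\le\#E-\#V.$$

*Proof.* Subdividing edges preserves the hypotheses, $Y$ and $\#E-\#V$. So assume that every label is a letter.

Whenever two left-infinite paths have the same label, declare their terminal vertices *related* and their last edges *related*. Let $\bar V$ and $\bar E$ be the quotients of $V$ and $E$ by the equivalence relations so generated. Let $U_V\subseteq\mathbb Q^V$ and $U_E\subseteq\mathbb Q^E$ be spanned by the differences of related basis elements. Then
$$\dim U_V=\#V-\#\bar V,\qquad \dim U_E=\#E-\#\bar E.$$
The linear map sending an edge to its terminal vertex maps the spanning set of $U_E$ onto that of $U_V$. Hence $\dim U_V\le\dim U_E$, that is,
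$$\#\bar E-\#\bar V\le\#E-\#V.\tag{2}$$

Related edges have the same label. Their initial vertices are related, as one sees by deleting the last edges of the two paths. So "initial vertex" induces a map $\bar E\to\bar V$. It is onto, because every vertex has an outgoing edge. If $d(p)\geq1$ is the size of its fibre over $p$, then
$$\sum_{p\in\bar V}\bigl(d(p)-1\bigr)=\#\bar E-\#\bar V.\tag{3}$$

For each $u$ with $\delta_Y(u)>0$, choose a past $z_u$ attaining the maximum. All paths labelled $z_u$ end in a single class $p_u\in\bar V$. Each letter following $z_u$ in $Y$ labels an edge leaving this class, and edges with different labels are inequivalent. Thus $d(p_u)-1\ge\delta_Y(u)$.

Related vertices have the same memory, so every vertex of $p_u$ has memory $u$. The classes $p_u$ are therefore distinct. Now apply (3) and (2). ∎

**Corollary 3.2.** *Let $L\le\langle W\rangle$, and suppose that the words of $W$ have $s$ different suffixes of length $L$. Then*
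$$\sum_{u\in A^L}\delta_{X_W}(u)\le s(\#W-1).$$

*Proof.* Take these suffixes as vertices. From each vertex, and for each $w\in W$, draw an edge labelled $w$ to the suffix of $w$. This is an $L$-graph with $s$ vertices and $s\cdot\#W$ edges, and $Y(G)=X_W$. ∎

**Proof of Theorem C.** Take $L=\langle W\rangle$ and $B=\{u:\delta_{X_W}(u)>0\}$, and use $s\le K$. ∎

**Proof of the bounds on $b_\pm$, and of Theorem B(3).** Let $X$ have rank at most $K$, and let $z_1,\dots,z_N$ be distinct pasts of $X$. Choose $L$ so that their suffixes of length $L$ differ, and then $n$ with $\langle W_n\rangle\ge L$. Corollary 3.2 gives
$$\sum_k\bigl(e_X(z_k)-1\bigr)\le s(K-1)\le K(K-1).$$
Hence $b_-(X)\le K(K-1)$.

For proper rank, we may arrange $s=1$ by moving a long common prefix to the end of the words, as in Section 2. This gives $b_-(X)\le K-1$, and Lemma 2.2 completes B(3).

Finally, spacer rank at most $K$ implies rank at most $K\cdot\#S$. So $b_\pm(X)$ is finite in that case too. ∎

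## 4. Counting asymptotic classes

Throughout this section, $X$ has spacer rank at most $K$, witnessed by $(W_n)$ and $S$.

### 4.1. Limit rays

Delete from $W_n$ the words that do not occur in $X$. Write $W_n=\{w_{n,1},\dots,w_{n,K}\}$, allowing repetitions. Pass to a subsequence along which, for each $i$, the suffixes of $w_{n,i}$ converge to a left ray $\ell_i$ and its prefixes converge to a right ray $r_i$. All factors of these rays occur in $X$.

Let $t$ be the number of equivalence classes among the $\ell_i$, and $q$ the number among the $r_i$.

For each periodic orbit arising as the tail of an eventually periodic $\ell_i$ or $r_i$, choose one primitive word $v$ such that $v^{\mathbb Z}$ lies in that orbit. Let $\Pi$ be the set of chosen words, and $h=\#\Pi$. If $X$ has no periodic points, then $\Pi=\emptyset$, and every clause about $\Pi$ below can be skipped.

For $v\in\Pi$ we have $v^{\mathbb Z}\in X$, so some word of $W_n$ occurs in $v^{\mathbb Z}$. Along a further subsequence, there is an index $i(v)$ such that
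$$w_{n,i(v)}\text{ occurs in }v^{\mathbb Z}\text{ for all }n.\tag{4}$$
Both $\ell_{i(v)}$ and $r_{i(v)}$ are then rays of the orbit of $v^{\mathbb Z}$. In particular, the $h$ indices $i(v)$ are distinct.

For $v\in\Pi$, put $g({}^\infty v)=g(v^\infty)=v$. For every other left or right ray, let $g$ be the empty word.

A *junction* is a point $\ell_i.sr_j$ with $1\le i,j\le K$ and $s\in S$. It need not belong to $X$. Let $\mathcal J$ be the finite set of nonperiodic orbits that contain a junction, and put $J=\#\mathcal J$.

### 4.2. Frames

We move the cuts between words so that each orbit in $\mathcal J$ is represented only once.

**Definition 4.1.** A *frame* is a choice of decompositions $\ell_i=\lambda_i\beta_i$ and $r_i=\alpha_i\rho_i$, with $\alpha_i,\beta_i$ finite words, satisfying the following conditions. Write $\Lambda=\{\lambda_i\}$ and $P=\{\rho_i\}$.

* **(F1)** If $\ell_i$ and $\ell_j$ are equivalent, then $\lambda_i=\lambda_j$. Every eventually periodic $\lambda_i$ equals ${}^\infty v$ for some $v\in\Pi$.
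* **(F2)** For $v\in\Pi$ we have $\rho_{i(v)}=v^\infty$. If a junction $\ell_i.sr_j$ lies in the orbit of $v^{\mathbb Z}$, then $\rho_j=v^\infty$.
* **(F3)** For each $O\in\mathcal J$ there are $\lambda_O\in\Lambda$, $\rho_O\in P$ and a word $c_O$ such that every junction $\ell_i.sr_j\in O$ satisfies
$$\lambda_i=\lambda_O,\qquad\rho_j=\rho_O,\qquad \beta_is\alpha_j\in g(\lambda_O)^*\,c_O\,g(\rho_O)^*.$$

Note that $\#\Lambda=t$ and $\lambda_O.c_O\rho_O\in O$.

**Lemma 4.2.** *There is a frame with $\#P=q$.*

*Proof.* Choose a common $\lambda$ for each equivalence class of the $\ell_i$, and a common $\rho$ for each equivalence class of the $r_i$. For eventually periodic classes, choose ${}^\infty v$ or $v^\infty$ with $v\in\Pi$. Then (F1) and (F2) hold, and $\#P=q$.

Junctions in the same orbit $O\in\mathcal J$ have equivalent pasts and equivalent futures. So they share the same $\lambda=\lambda_O$ and $\rho=\rho_O$. Let $c_O$ be the middle word $\beta_is\alpha_j$ of one of them, and let $c$ be that of another.

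A point of $O$ can be cut both as $\lambda\,c_O\,\rho$ and as $\lambda\,c\,\rho$. By (R2), the two cuts that end $\lambda$ are separated by a word of $g(\lambda)^*$. Likewise, the two cuts that begin $\rho$ are separated by a word of $g(\rho)^*$. Hence, for all large $M$,
$$g(\lambda)^M\,c\,g(\rho)^M\in g(\lambda)^*\,c_O\,g(\rho)^*.$$
Keep the words $c_O$ fixed. Replace every $\beta_i$ by $g(\lambda_i)^M\beta_i$ and every $\alpha_j$ by $\alpha_jg(\rho_j)^M$, with one large $M$. The decompositions remain valid, and (F3) now holds. ∎

**Proposition 4.3.** *For every frame, $a_-(X)\le t+K-\#P$.*

*Proof.* Let $z_1,\dots,z_N$, with $N\ge0$, be distinct special pasts of $X$, none equivalent to any $\ell_i$. We show that $N\le K-\#P$. This suffices. At most $t$ classes have pasts equivalent to some $\ell_i$, and every other left asymptotic class supplies its own $z_k$ by Lemma 2.2.

*Step 1: the branching caused by junctions.* For $\lambda\in\Lambda$, let $R_\lambda$ consist of the rays $c_O\rho_O$ with $\lambda_O=\lambda$, together with $v^\infty$ if $\lambda={}^\infty v$, $v\in\Pi$. Each $R_\lambda$ is nonempty. The points $\lambda.r$, $r\in R_\lambda$, lie in distinct orbits, and $\sum_\lambda\#R_\lambda=J+h$.

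Prefix the members of $R_\lambda$ with powers of $g(\lambda)$ as in Lemma 2.1. The rays $\lambda u$, with $\lambda\in\Lambda$ and $u$ a fork of $R_\lambda$, are then pairwise distinct. They also differ from all the $z_k$. By (1),
$$\sum_{\lambda\in\Lambda}\ \sum_{u\text{ fork of }R_\lambda}\bigl(d_{R_\lambda}(u)-1\bigr)=J+h-t.\tag{5}$$

*Step 2: choice of scales.* Choose $L\ge1$ such that:

* $L$ is a multiple of $|v|$ for every $v\in\Pi$;
* $L$ exceeds the length of every fork;
* the rays $\lambda u$ and $z_k$ have pairwise distinct suffixes of length $L$.

Write $\operatorname{pre}$ and $\operatorname{suf}$ for the prefix and suffix of length $L$. Fix $n$ so large that, for every $i$,
$$w_{n,i}=\alpha_i\operatorname{pre}(\rho_i)\,m_i\,\beta_i,$$
where $m_i$ ends with $\operatorname{suf}(\lambda_i)$, and $\operatorname{pre}(\rho_i)m_i$ begins with the first $2L$ letters of $\rho_i$.

*Step 3: the graph.* Take a vertex $[\lambda]$ for each $\lambda\in\Lambda$ and a vertex $[\rho]$ for each $\rho\in P$. For each $v\in\Pi$, identify $[{}^\infty v]$ with $[v^\infty]$ and call this vertex $[v]$. Both vertices exist, by (4), (F1) and (F2). Draw the following edges:

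* for each $v\in\Pi$, a loop at $[v]$ labelled $v$;
* for each $O\in\mathcal J$, a *connector* $[\lambda_O]\to[\rho_O]$ labelled $c_O\operatorname{pre}(\rho_O)$;
* for each index $i$ not of the form $i(v)$, a *long edge* $[\rho_i]\to[\lambda_i]$ labelled $m_i$.

The resulting graph $G$ has
$$\#V=t+\#P-h,\qquad\#E=h+J+(K-h)=J+K.\tag{6}$$

We check that $G$ is an $L$-graph. Each $[v]$ has a loop. Every other $[\lambda]$ has an incoming long edge and an outgoing connector. By (F2) and (F3), every other $[\rho]$ has an incoming connector and an outgoing long edge.

A long edge into $[\lambda]$ ends with $\operatorname{suf}(\lambda)$, and a connector into $[\rho]$ ends with $\operatorname{pre}(\rho)$. At $[v]$ both words equal $v^{L/|v|}$, and following the loop preserves this suffix. So memories are well defined, and $[\lambda]$ has memory $\operatorname{suf}(\lambda)$. Put $Y=Y(G)$.

*Step 4: $X\subseteq Y$.* Every point of $X$ is a concatenation $\cdots w_{n,i}\,s\,w_{n,j}\cdots$. Regroup it as
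$$\cdots m_i\ \bigl(\beta_is\alpha_j\operatorname{pre}(\rho_j)\bigr)\ m_j\cdots.$$

Each $m_i$ labels a path from $[\rho_i]$ to $[\lambda_i]$. This is clear unless $i=i(v)$. In that case $m_i$ begins and ends with $v$, so it is a power of $v$ by (4) and (R1).

Each word $\beta_is\alpha_j\operatorname{pre}(\rho_j)$ labels a path from $[\lambda_i]$ to $[\rho_j]$. For a nonperiodic junction this follows from (F3), because $\operatorname{pre}(\rho_j)$ commutes with $g(\rho_j)$. For a periodic junction, (F1) and (F2) give $\lambda_i={}^\infty v$ and $\rho_j=v^\infty$ for some $v\in\Pi$. The word is then a power of $v$ by (R1).

Thus $X\subseteq Y$, and $\delta_Y(\operatorname{suf}(z_k))\ge1$ for all $k$.

*Step 5: the count.* Fix $\lambda\in\Lambda$, and let $z$ label a left-infinite path ending at $[\lambda]$. Then $\operatorname{suf}(z)=\operatorname{suf}(\lambda)$. The first $L$ letters of any member of $R_\lambda$ can be read from $[\lambda]$, using loops and at most one connector. So every fork $u$ of $R_\lambda$ satisfies $e_Y(zu)\ge d_{R_\lambda}(u)$, and therefore
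$$\delta_Y\bigl(\operatorname{suf}(\lambda u)\bigr)\ge d_{R_\lambda}(u)-1.$$
All the suffixes involved are distinct. Proposition 3.1, together with (5) and (6), gives
$$N+(J+h-t)\le(J+K)-(t+\#P-h).$$
Hence $N\le K-\#P$. ∎

### 4.3. Completion of the proof of Theorem B

Lemma 4.2 and Proposition 4.3 give the first inequality below. The setup of Section 4.1 is symmetric under reversal, which exchanges $t$ and $q$. This gives the second:
$$a_-(X)\le K+t-q,\qquad a_+(X)\le K+q-t.\tag{7}$$
Adding them proves B(1).

It remains to show that $a_-(X)\le2K-2$ when $S=\{\varepsilon\}$. This follows from (7) unless $t=K$ and $q=1$, so assume these equalities.

If all the $r_j$ are equal, then $X$ has proper rank at most $K$, and B(3) gives $a_-(X)\le K-1\le 2K-2$. So assume that they are not all equal. By Proposition 4.3, it is enough to find a frame with $\#P\ge2$.

Take $\lambda_i=\ell_i$ and $\beta_i=\varepsilon$. Since $t=K$, the orbit of $\ell_i.r_j$ determines $i$. If $\ell_i$ is not periodic, the orbit also determines the ray $r_j$, by (R2). The rays $r_{i(v)}$ are pairwise inequivalent, so $h\le q=1$.

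*Case $h=0$.* Take $\rho_j=r_j$, and let all $\alpha_j$ and $c_O$ be empty. This is a frame with $\#P\ge2$.

*Case $h=1$.* Write $\Pi=\{v\}$, and say $i(v)=1$. Since $t=K$, only $\ell_1$ is eventually periodic. So for large $n$ the only word of $W_n$ that occurs in $v^{\mathbb Z}$ is $w_{n,1}$. As $v^{\mathbb Z}\in X_{W_n}$, the word $w_{n,1}w_{n,1}$ occurs in $v^{\mathbb Z}$. Hence $\ell_1.r_1$ lies in the orbit of $v^{\mathbb Z}$. After replacing $v$ by a cyclic permutation, we have $\ell_1={}^\infty v$ and $r_1=v^\infty$.

If $r_j=v^\infty$, put $\rho_j=v^\infty$ and $\alpha_j=\varepsilon$. Otherwise write $r_j=\alpha_j\rho_j$, where $\alpha_j\in v^*$ and $\rho_j$ does not begin with $v$. Both possibilities occur, so $\#P\ge2$.

Condition (F1) is clear. Condition (F2) holds because a periodic junction has $i=1$ and $r_j=v^\infty$. For (F3), let $\ell_i.r_j\in O\in\mathcal J$.

* If $i\ne1$, then $O$ determines $r_j$, hence $\alpha_j$ and $\rho_j$. Take $c_O=\alpha_j$.
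* If $i=1$, then by (R2) the orbit $O$ determines $r_j$ up to leading powers of $v$. So it determines $\rho_j$. Take $c_O=\varepsilon$.

This is the required frame, and Theorem B is proved. ∎

## 5. Proof of Theorem A

Let $X$ have spacer rank at most $K$. Write $\omega_+(x)$ and $\omega_-(x)$ for the sets of limit points of $T^nx$ as $n\to+\infty$ and $n\to-\infty$.

Automorphisms are sliding block codes. So $\operatorname{Aut}(X)/\langle T\rangle$ permutes the right equivalence classes, and likewise the left ones. The next lemma is from [DDMP1].

**Lemma 5.1.** *If $\omega_+(x)=X$, the right equivalence class of $x$ has trivial stabilizer in $\operatorname{Aut}(X)/\langle T\rangle$. The mirror statement also holds.*

*Proof.* If $\varphi(x)$ and $T^kx$ agree at all large coordinates, then $\varphi=T^k$ on $\omega_+(x)$ by continuity. ∎

The following lemma has an S-adic counterpart in [BSTY].

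**Lemma 5.2.** *$X$ contains only finitely many orbit closures.*

*Proof.* Factorize $x\in X$ over $W_nS$, and record the set of pairs of consecutive words that occur. This set determines the factors of $x$ of length at most $\langle W_n\rangle$. Finitely many points with distinct orbit closures have distinct languages, so for large $n$ they give distinct sets of pairs. There are at most $2^{(K\#S)^2}$ such sets. ∎

### Proof of A(1)

Let $X$ be transitive. An infinite subshift cannot have rank one, so $K\ge2$ in the assertion about proper rank.

*Case 1: $X$ has an isolated point.* Let $x$ have dense orbit. The isolated points are exactly the points of this orbit. So any automorphism $\varphi$ satisfies $\varphi(x)=T^kx$ for some $k$, and then $\varphi=T^k$. The index is $1$.

*Case 2: $X$ is infinite and minimal.* By Lemma 2.2, there are asymptotic classes on both sides. Lemma 5.1 and Theorem B(1) give
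$$[\operatorname{Aut}(X):\langle T\rangle]\le\min\bigl(a_-(X),a_+(X)\bigr)\le K.$$
For proper rank, Theorem B(3) gives the bound $K-1$.

*Case 3: $X$ is not minimal and has no isolated point.* We show that the index is at most $K-1$.

For each of the finitely many proper orbit closures, choose a word of $X$ that does not occur in it. By transitivity, some word $u$ of $X$ contains all the chosen words. A point then has dense orbit if and only if it contains $u$. This has three consequences.

* Some point of $X$ avoids $u$.
* A point containing $u$ contains it infinitely often, because $X$ has no isolated point.
* $\omega_+(x)=X$ if and only if $u$ occurs in $x$ at infinitely many positive positions. The mirror statement holds for $\omega_-(x)$.

Therefore
$$D:=\{x\in X:u\text{ has a leftmost occurrence in }x\}=\{x\in X:\omega_+(x)=X\ne\omega_-(x)\}.$$
The second description shows that $D$ is invariant under $\operatorname{Aut}(X)$.

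The set $D$ is nonempty. Indeed, take $x$ with dense orbit. If $x\notin D$, then $\omega_-(x)=X$. So $x$ contains arbitrarily long blocks avoiding $u$, each lying to the left of an occurrence of $u$. For each such block, shift to the origin the first occurrence of $u$ that starts at or after the beginning of the block. Any limit of the resulting points lies in $D$.

By Lemma 5.1, it now suffices to show that $D$ meets at most $K-1$ right equivalence classes. Let $x^1,\dots,x^N\in D$ be pairwise not right equivalent. Shift them so that the leftmost occurrence of $u$ starts at $0$. For a word $w$ containing $u$, let $f(w)$ be the suffix of $w$ that starts at its first occurrence of $u$.

Enumerate $W_n=\{w_{n,1},\dots,w_{n,K}\}$, and fix a factorization of each $x^k$ into words of $W_n$ and spacers. Let $c_{n,k}$ be the least nonnegative position at which a $W_n$-word of this factorization starts. Pass to a subsequence along which, for each $k$, the sequence $c_{n,k}$ is constant or tends to infinity. We may also assume that the word starting at $c_{n,k}$ and the preceding $W_n$-word have indices independent of $n$.

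* If $c_{n,k}=c$ is constant, let $i_k$ be the index of the word starting at $c$. Then $f(w_{n,i_k})$ converges to $x^k_{[m,\infty)}$, where $m$ is the first occurrence of $u$ in $x^k$ with $m\ge c$.
* If $c_{n,k}\to\infty$, let $i_k$ be the index of the preceding word. This word starts at a negative position. Its right end tends to infinity, since the spacers are bounded. So $f(w_{n,i_k})$ converges to $x^k_{[0,\infty)}$.

In both cases, $i_k$ determines the right equivalence class of $x^k$. So the indices $i_k$ are distinct. For large $n$, all the words $w_{n,i_k}$ contain $u$. But some word of $W_n$ avoids $u$, since some point of $X$ does. Hence $N\le K-1$. ∎

### Proof of A(2)

We restrict automorphisms to transitive subsystems, as Cyr and Kra do in [CK].

The group $\operatorname{Aut}(X)$ permutes the finitely many orbit closures, and A(1) applies to each of them. Let $H$ consist of the automorphisms that act as the identity on every finite orbit closure and as a power of $T$ on every infinite one. Then $H$ has finite index in $\operatorname{Aut}(X)$.

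A left asymptotic class contains at most one periodic orbit. Discard one orbit from each class, choosing the periodic one if there is one. Let $x_1,\dots,x_m$ represent the remaining orbits of all the classes. These points are not periodic, and $m\le b_-(X)<\infty$ by Lemma 2.2 and Section 3.

For $\varphi\in H$ there are unique integers $k_j$ with $\varphi(x_j)=T^{k_j}x_j$. This defines a homomorphism $H\to\mathbb Z^m$.

Let $\varphi$ be in its kernel, and let $Z$ be an infinite orbit closure. By Lemma 2.2, $Z$ contains two orbits from one left asymptotic class. So it contains some $x_j$. The restriction $\varphi|_Z$ is a power of $T$ fixing a nonperiodic point, hence is the identity. Thus $\varphi$ is the identity on every orbit closure, and $H$ embeds in $\mathbb Z^m$.

For rank at most $K$, Theorem B(2) gives $m\le K(K-1)$. ∎

## 6. Sharpness: proof of Theorem D

Fix $K\ge2$.

### 6.1. Index $K$, $a_-+a_+=2K$ and $b_\pm=K(K-1)$

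We use group substitutions, as in [LM, DDMP1]. Let $\Gamma$ be a group of order $K$. Let $d_1\cdots d_m$ be a word over $\Gamma$ that contains every two-letter word, and begins and ends with the identity. Define
$$\sigma(\gamma)=(\gamma d_1)\cdots(\gamma d_m).$$
This substitution is primitive. Let $X$ be its subshift.

The word $\sigma^{n+1}(\gamma)$ begins and ends with $\sigma^n(\gamma)$. This gives limit rays $\ell_\gamma$ ending with $\gamma$ and $r_\gamma$ beginning with $\gamma$. All the points $\ell_\gamma.r_{\gamma'}$ lie in $X$. So $b_\pm(X)\ge K(K-1)$, and $X$ is infinite.

Letterwise left multiplication embeds $\Gamma$ in $\operatorname{Aut}(X)$. It also embeds $\Gamma$ in $\operatorname{Aut}(X)/\langle T\rangle$, because $\langle T\rangle$ is torsion-free. Lemma 5.1 gives $a_\pm(X)\ge K$. By Theorems A and B, all these inequalities are equalities, and $\operatorname{Aut}(X)/\langle T\rangle\cong\Gamma$.

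Consequently, *the groups $\operatorname{Aut}(X)/\langle T\rangle$ arising from minimal subshifts of rank at most $K$ are exactly the groups of order at most $K$.* (The trivial group comes from a fixed point.)

### 6.2. $a_-=2K-2$

Use the alphabet $\{1,\dots,K\}$, and let $F$ be a word containing every two-letter word. Put $p_1=\varepsilon$ and $p_i=2\,3\cdots i$ for $i\ge2$. Define
$$\sigma(i)=p_i\ i^{\,K+1-i}\ F\ i.$$
This substitution is primitive, of constant length $Q=K+|F|+1$. The $K$-th letter of $\sigma(i)$ is $i$. Its subshift $X$ has the following special pasts.

* For $1\le j\le K$, the ray $\ell_j=\lim\sigma^n(j)$ is followed by both $1$ and $2$. Indeed, $j1$ and $j2$ occur in $X$, the word $\sigma(1)$ begins with $1$, and $\sigma(2)$ begins with $2$.
* For $2\le i\le K-1$, the ray $z_i=\cdots\sigma^2(p_i)\sigma(p_i)p_i$ is followed by both $i$ and $i+1$. Indeed, $\sigma(i)$ begins with $p_i\,i$, and $\sigma(i+1)$ begins with $p_i\,(i+1)$.

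So $X$ is infinite and minimal, and has no periodic past. By (R2), each special past lies in a left asymptotic class. It remains to show that these $2K-2$ rays are pairwise inequivalent.

Each listed ray $y$ satisfies $y=\sigma(y)p$, with $p=\varepsilon$ for $\ell_j$ and $p=p_i$ for $z_i$. Suppose that two entries $y=\lambda\beta$ and $y'=\lambda\beta'$ of the list are equivalent, with corresponding words $p$ and $p'$. From $\lambda\beta=\sigma(\lambda)\sigma(\beta)p$ we obtain a word $\eta$ with
$$\lambda=\sigma(\lambda)\eta,\qquad\sigma(\beta)p=\eta\beta,\qquad|\eta|=(Q-1)|\beta|+|p|.$$
Likewise we obtain $\eta'$. Since $\sigma(\lambda)$ is not periodic, $\eta=\eta'$. As $|p|,|p'|<Q-1$, it follows that $|p|=|p'|$ and $|\beta|=|\beta'|$.

The only remaining possibility is $y=\ell_i$ and $y'=\ell_j$ with $i\ne j$. Then $\beta\neq\beta'$. By moving their common prefix into $\lambda$, we may assume that their first letters differ. But $\sigma(\beta)$ and $\sigma(\beta')$ share the prefix $\eta$, of length at least $Q-1\ge K$. Comparing their $K$-th letters gives a contradiction.

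Thus $a_-(X)=2K-2$. Reversal gives an example with $a_+=2K-2$.

### 6.3. The bounds $K-1$ for proper and topological rank

Put $m=K-1$. Let $Y$ be the Sturmian subshift of the substitution $\theta:0\mapsto001,\ 1\mapsto01$. We use two standard properties of Sturmian subshifts: $Y$ has exactly $m+1=K$ words of length $m$, and $(Y,T^m)$ is minimal. Cutting points into blocks of length $m$ presents $(Y,T^m)$ as an infinite minimal subshift $X$ on $K$ letters.

The incidence matrix of $\theta$ has determinant $1$. So there are arbitrarily large $k$ with
$$|\theta^k(0)|\equiv|\theta^k(1)|\equiv1\pmod m.$$
For such $k$, the map $\theta^k$ sends each $m$-block of $Y$ to a concatenation of $m$-blocks. It therefore induces a substitution $\psi$ on $K$ letters.

Both $\theta^k(0)$ and $\theta^k(1)$ begin with $\theta^{k-1}(0)$ and end with $\theta^{k-1}(1)$. So $\psi$ is proper for large $k$. The iterates under $\psi$ of each letter are arbitrarily long words of the minimal subshift $X$. Hence $\psi$ is primitive and generates $X$.

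Thus $X$ has proper rank at most $K$. It also has topological rank at most $K$, since an aperiodic primitive proper substitution on $K$ letters has a Bratteli–Vershik model with $K$ vertices per level [DHS].

The shift of $Y$ has order $m$ in $\operatorname{Aut}(Y,T^m)/\langle T^m\rangle$. By Lemma 5.1 and Theorem B(3),
$$[\operatorname{Aut}(X):\langle T\rangle]=a_\pm(X)=b_\pm(X)=K-1.$$

### 6.4. The constant in Theorem C

Over $\{0,1,\dots,K\}$, let $W$ consist of the words $w_i=0^{i-1}i^{\,K+1-i}$ for $1\le i\le K$. All have length $K$.

For $0\le k\le K-2$, the longest common prefix of $w_{k+1}$ and $w_K$ is $0^k$. So $B$ must contain the suffix of length $K$ of $w_i0^k$, for every $i$ and every such $k$. This suffix ends with $i\,0^k$, so these $K(K-1)$ words are distinct.

### 6.5. $d=K(K-1)$

Let $\#A=K$. Let $X$ consist of the constant points and the orbits of ${}^\infty a.b^\infty$ for $a\ne b$. It has rank at most $K$, with $W_n=\{a^n:a\in A\}$.

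It is also S-adic of alphabet rank $K$ in the sense of [EM]. Alternate the alphabets $A$ and $A\times A$, with $\tau_{2n}(a,b)=ab$ and $\tau_{2n+1}(a)=(a,a)$.

For each of the $K(K-1)$ nonperiodic orbits, the map equal to $T$ on that orbit and to the identity elsewhere is an automorphism. These maps generate $\mathbb Z^{K(K-1)}$. This completes the proof of Theorem D. ∎

## References

[BDH] M. Barge, B. Diamond, C. Holton, *Asymptotic orbits of primitive substitutions*, Theoret. Comput. Sci. 301 (2003).

[BSTY] V. Berthé, W. Steiner, J. Thuswaldner, R. Yassawi, *Recognizability for sequences of morphisms*, Ergodic Theory Dynam. Systems 39 (2019). arXiv:1705.00167.

[CK] V. Cyr, B. Kra, *The automorphism group of a shift of linear growth: beyond transitivity*, Forum Math. Sigma 3 (2015). arXiv:1411.0180.

[CQY] E. Coven, A. Quas, R. Yassawi, *Computing automorphism groups of shifts using atypical equivalence classes*, Discrete Analysis (2016). arXiv:1505.02482.

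[DDMP1] S. Donoso, F. Durand, A. Maass, S. Petite, *On automorphism groups of low complexity subshifts*, Ergodic Theory Dynam. Systems 36 (2016). arXiv:1501.00510.

[DDMP2] S. Donoso, F. Durand, A. Maass, S. Petite, *Interplay between finite topological rank minimal Cantor systems, S-adic subshifts and their complexity*, Trans. Amer. Math. Soc. 374 (2021). arXiv:2003.06328.

[DHS] F. Durand, B. Host, C. Skau, *Substitutional dynamical systems, Bratteli diagrams and dimension groups*, Ergodic Theory Dynam. Systems 19 (1999).

[E] B. Espinoza, *Symbolic factors of S-adic subshifts of finite alphabet rank*, Ergodic Theory Dynam. Systems 43 (2023).

[EM] B. Espinoza, A. Maass, *On the automorphism group of minimal S-adic subshifts of finite alphabet rank*. arXiv:2008.05996.

[KMP] J. Karhumäki, J. Maňuch, W. Plandowski, *A defect theorem for bi-infinite words*, Theoret. Comput. Sci. 292 (2003).

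[LM] M. Lemańczyk, M. Mentzen, *On metric properties of substitutions*, Compositio Math. 65 (1988).

[St] J. Stallings, *Topology of finite graphs*, Invent. Math. 71 (1983).
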